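\documentclass[aps,physrev,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathcal D}
\newcommand{\Dl}{\mathcal D_{\rm lim}}
\newcommand{\Fb}{\overline F}
\newcommand{\Hb}{\overline H}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Minimum-Distance Thresholds Balance Misfit and Noise for Every Scale-Free Degree Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimum-distance fitting keeps the upper part of a degree sequence that most resembles a Pareto sample. Wang recently found the joint limit of the selected rank, tie fraction, and exponent for preferential attachment with a constant number of edges per vertex and for Norros--Reittu graphs with exact Pareto weights. We treat all regularly varying degree laws arising from independent sampling, from Norros--Reittu graphs with regularly varying weights, or from preferential attachment with random edge numbers of finite variance. With no further hypothesis, the selected threshold minimizes the sum of population misfit and sampling error up to a factor bounded in probability, and the exponent estimate is consistent. Under a second-order condition of any index, we obtain the joint limit law. For survival exponent $\alpha$ and relative tail departure of order $d^{-\beta}$, the selected rank has order $n^{2\beta/(\alpha+2\beta)}$, with $\beta$ capped at one by integer spacing. For slowly varying departures the rank is subpolynomial and bias dominates the error. A counterexample shows that regular variation alone gives no scaling limit for the rank. We also prove the uniqueness of the Brownian minimizer that Drees, Jan\ss en, Resnick, and Wang had to assume for Pareto samples.
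\end{abstract}
\maketitle

\section{Scale-free degrees and minimum-distance fitting}\label{sec:intro}
A reported power-law exponent depends on where the tail is taken to begin. The rule of Clauset et al.~\cite{CSN} makes this choice from the data. It is applied to networks whose degree law is unknown, so its theory should hold across the laws that count as scale-free.

Let $D_1,\ldots,D_n$ be the degrees of a graph, put $N(x)=\#\{i:D_i>x\}$, and let $\Fb(x)$ be the limit in probability of $N(x)/n$. As in Ref.~\cite{Voitalov}, the law is scale-free with survival exponent $\alpha>0$ if
\begin{equation}\label{eq:rv}
 \lim_{x\to\infty}\Fb(xy)/\Fb(x)=y^{-\alpha},\qquad y>0.
\end{equation}
Order the degrees as $D_{(1)}\ge\cdots\ge D_{(n)}$. A rank $k$ has threshold $d=D_{(k+1)}$. Its Hill statistic~\cite{Hill}, Kolmogorov--Smirnov distance, and retained tie fraction are
\begin{equation}\label{eq:stats}
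 H_k=\frac1k\sum_{i=1}^k\log\frac{D_{(i)}}d,\qquad
 \D_k=\sup_{x\ge d}\left|\frac{N(x)}k-\Bigl(\frac xd\Bigr)^{-1/H_k}\right|,\qquad
 \theta_k=\frac{k-N(d)}{N(d-1)-N(d)}.
\end{equation}
We set $\D_k=\infty$ if $d=0$ or $H_k=0$. The minimum-distance selection procedure (MDSP) takes the smallest minimizer $\wh k$ of $\D_k$ over all $2\le k<n$. It reports the threshold $\wh d=D_{(\wh k+1)}$ and the exponent $\wh\alpha=1/H_{\wh k}$.

For independent continuous observations, Bhattacharya et al.~\cite{BCHZ} proved that $\wh\alpha$ is consistent. They noted that their method does not cover integer data, and they left open the growth of $\wh k$ under a second-order condition. Drees et al.~\cite{DJRW} analyzed samples that are exactly Pareto above a fixed level. Their limit law for pure Pareto samples assumes that a certain functional of Brownian motion has a unique minimizer. For graph degrees at deterministic ranks, Hill consistency was proved in Refs.~\cite{WangResnick,BS}, and asymptotic normality for Norros--Reittu graphs at slowly growing ranks in Ref.~\cite{CWC}.

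The closest result is that of Wang~\cite{Wang}. It gives the joint limit of $(\wh k,\theta_{\wh k},\wh\alpha)$, with $\wh k$ of order $n^{2/(\alpha+2)}$, for linear preferential attachment with a constant number of edges per vertex and for Norros--Reittu graphs with Pareto weights. Both degree laws depart from a Pareto tail at relative order $1/d$ at most. The general lattice theorem in that paper also assumes such an expansion, and it restricts the search to ranks of order $n^{2/(\alpha+2)}$.

Equation~\eqref{eq:rv} allows much larger departures, and heavy-tailed edge numbers produce them within linear preferential attachment itself. Two questions therefore remain: what the unrestricted selector does under Eq.~\eqref{eq:rv} alone, and which additional regularity yields a limit law.

\section{Where selection places the threshold}\label{sec:results}
\subsection{The models and their degree laws}\label{sec:models}
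We consider three models, each subject to Eq.~\eqref{eq:rv}.

In the \emph{iid model}, the $D_i$ are independent nonnegative integers with tail $\Fb$.

In the \emph{Norros--Reittu (NR) model}~\cite{NR}, the weights $W_i>0$ are iid with any tail that is regularly varying of index $-\alpha$. Given the weights, the edge multiplicities for $i\le j$ are independent Poisson variables with means $W_iW_j/\sum_lW_l$, and a loop adds one to the degree. Thus $D_i$ is conditionally Poisson with mean $W_i$.

In the \emph{preferential attachment (PA) model}~\cite{Deijfen,GaoVdV}, let $m_2,m_3,\ldots$ be iid copies of a positive integer variable $m$ with mean $\mu$, finite variance, and smallest possible value $m_*$. Fix $\delta>-m_*$. Vertices $1$ and $2$ share $m_1=m_2$ edges. Vertex $j\ge3$ then sends $m_j$ edges, one at a time, to older vertices chosen with probability proportional to current degree plus $\delta$. With $\alpha_0=2+\delta/\mu$, the limiting tail is
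\begin{equation}\label{eq:pa-tail}
 \Fb(d)=\E\prod_{j=m}^d\frac{j+\delta}{j+\delta+\alpha_0},
\end{equation}
where an empty product is one. If $\E m^{\alpha_0}<\infty$, then Eq.~\eqref{eq:rv} holds automatically with $\alpha=\alpha_0$. Otherwise $\alpha$ can be smaller than $\alpha_0$. The model of Ref.~\cite{Wang} has $m$ constant.

\subsection{The balance under regular variation alone}
For an integer $d\ge1$, the population versions of the Hill statistic and the distance are
\begin{equation}\label{eq:population}
 \Hb(d)=\int_d^\infty\frac{\Fb(x)}{\Fb(d)}\frac{dx}x,\qquad
 \Delta(d)=\sup_{x\ge d}\left|\frac{\Fb(x)}{\Fb(d)}-\Bigl(\frac xd\Bigr)^{-1/\Hb(d)}\right|.
\end{equation}
Put $M(x)=n\Fb(x)$. The smallest possible sum of misfit and sampling error is
\begin{equation}\label{eq:oracle}
 \varepsilon_n=\min_{d\ge1}\bigl\{\Delta(d)+M(d)^{-1/2}\bigr\}.
\end{equation}
Write $A_n\asymp_pB_n$ when $\log(A_n/B_n)$ is tight. Theorem~\ref{thm:oracle}, proved in Sec.~\ref{S:oracle} of the Supplemental Material, shows that MDSP attains this value with no logarithmic loss.

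\begin{theorem}\label{thm:oracle}
In each model of Sec.~\ref{sec:models}, $\varepsilon_n\to0$ and
\begin{equation}\label{eq:oracle-thm}
 \D_{\wh k}\asymp_p\varepsilon_n,\qquad
 \Delta(\wh d)+\wh k^{-1/2}\asymp_p\varepsilon_n,\qquad
 H_{\wh k}-\Hb(\wh d)=O_p(\varepsilon_n).
\end{equation}
Moreover $\wh d\to\infty$, $\wh k\to\infty$, $\wh k/M(\wh d)\to1$, and $\wh\alpha\to\alpha$ in probability.
\end{theorem}

Since $\Fb$ is constant on $[d,d+1)$, the misfit $\Delta(d)$ is at least a constant times $1/d$. Hence $\varepsilon_n\ge n^{-1/(\alpha+2)+o(1)}$ for every scale-free degree law. The rate found in Ref.~\cite{Wang} is thus the fastest polynomial rate at which the fitted distance can vanish.

\subsection{The joint limit for every second-order index}\label{sec:limit}
A limit law requires the departure from a power law to have a limiting shape.

\begin{assumption}\label{ass}
A positive nonincreasing function $\eta$ tends to zero and is regularly varying with index $-\beta$. The limit $\lambda=\lim_{x\to\infty}1/\{x\eta(x)\}$ exists and is finite, and $\kappa\in\R$ satisfies $(\kappa,\lambda)\ne(0,0)$. If $\beta>0$, then for some $C_F>0$ and integers $d\to\infty$,
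\begin{equation}\label{eq:second}
 \Fb(d)=C_Fd^{-\alpha}\{1+\kappa\eta(d)+o(\eta(d))\}.
\end{equation}
If $\beta=0$, then for some twice continuously differentiable $f$ with $f'(u)\to-\alpha$ as $u\to\infty$,
\begin{equation}\label{eq:second-zero}
 \log\Fb(d)=f(\log d)+o(\eta(d)),\qquad f''(\log x)\sim\kappa\eta(x).
\end{equation}
\end{assumption}

Finiteness of $\lambda$ forces $\beta\le1$, but faster decay is included: any relative departure $o(1/d)$ satisfies Eq.~\eqref{eq:second} with $\eta(x)=1/x$ and $\kappa=0$. Equation~\eqref{eq:second-zero} covers tails such as $x^{-\alpha}(\log x)^\nu$ with $\nu\ne0$, for which $\eta(x)\sim(\log x)^{-2}$.

Choose integers $b_n$ with $M(b_n)\eta(b_n)^2\to1$, and put
\begin{equation}\label{eq:scales}
 a_n=\eta(b_n)^{-2}=n^{2\beta/(\alpha+2\beta)+o(1)},\qquad
 \alpha_n=\begin{cases}\alpha,&\beta>0,\\-f'(\log b_n),&\beta=0.\end{cases}
\end{equation}

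The fluctuations are described by a Gaussian process $Y$ on $[0,\infty)$. It is standard Brownian motion in the iid and NR models, and also in PA when $\E m^{\alpha_0}=\infty$. For PA with $\E m^{\alpha_0}<\infty$, let $\xi$ and $\chi$ be, given $m$, independent Gamma variables of shapes $m+\delta$ and $m$ and rate one. Put $Z=\xi^\alpha/\E\xi^\alpha$, $\gamma=(\xi+\chi)/(\alpha\mu)$, $p(u)=\Prob(Z\ge u)$, and $q(u)=\E[Z/u;Z<u]$. Let $\W$ be white noise in $(u,\xi,\chi)$ whose control measure is Lebesgue measure on $(0,\infty)$ times the law of $(\xi,\chi)$. In this case
\begin{equation}\label{eq:Y}
 Y(t)=\W\{\Phi(\cdot/t)\},\qquad
 \Phi(u)=\one\{u\le Z\}-\gamma p(u)+(\chi/\mu-\gamma)q(u).
\end{equation}

The tail departure and the integer spacing contribute
\begin{equation}\label{eq:drift}
 g(v)=\begin{cases}\kappa v^{1+\beta/\alpha},&\beta>0,\\
 \kappa v(\log v)^2/(2\alpha^2),&\beta=0,\end{cases}
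 \qquad w(v)=\frac{\alpha\lambda}2v^{1+1/\alpha}.
\end{equation}
Set $X=Y+g+w$. For $t>0$, $\theta\in[0,1]$, and $0\le v\le t$, define
\begin{gather}
 I(t)=\int_0^tX(u)\frac{du}u,\qquad J(t,\theta)=X(t)+(2\theta-1)w(t),\notag\\
 \mathcal R_{t,\theta}(v)=X(v)-\frac vtJ(t,\theta)-\frac vt\log\frac vt\,\{J(t,\theta)-I(t)\},\notag\\
 \Dl(t,\theta)=\frac1t\max_{0\le v\le t}\{|\mathcal R_{t,\theta}(v)|+w(v)\}.\label{eq:criterion}
\end{gather}
When $\lambda=0$, none of these depends on $\theta$. The next theorem is proved in Secs.~\ref{S:unique} and \ref{S:limit}.

\begin{theorem}\label{thm:limit}
Take any model of Sec.~\ref{sec:models} whose degree law satisfies Assumption~\ref{ass}. Almost surely $\Dl$ attains its minimum over $(0,\infty)\times[0,1]$ at a unique time $T$. If $\lambda>0$, the minimizing tie fraction $\Theta$ is also unique; otherwise set $\Theta=1/2$. The unrestricted selector satisfies
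\begin{equation}\label{eq:joint}
 \left(\frac{\wh k}{a_n},\frac{\wh d}{b_n},\sqrt{a_n}(\wh\alpha-\alpha_n),\sqrt{a_n}\D_{\wh k}\right)
 \Rightarrow\left(T,T^{-1/\alpha},\frac\alpha T\{J(T,\Theta)-I(T)\},\Dl(T,\Theta)\right)
 \quad\text{in }\R^4.
\end{equation}
If $\lambda>0$, this holds jointly with $\theta_{\wh k}\Rightarrow\Theta$. If $\beta=0$, then $\sqrt{a_n}|\alpha_n-\alpha|\to\infty$.
\end{theorem}

For $\beta=0$, the deterministic part of $\Dl$ does not grow with $t$, so large ranks are not penalized by a growing misfit. The time $T$ is nevertheless finite, because at some finite time the noise cancels part of the misfit.

\subsection{Random edge numbers and general weights}
Assumption~\ref{ass} can be checked from the ingredients of the graph. Section~\ref{S:examples} proves the following statements.

\begin{corollary}\label{cor:examples}
(a) In PA with $\E m^{\alpha_0+1}<\infty$, Theorem~\ref{thm:limit} holds with $\alpha=\alpha_0$, $a_n\sim n^{2/(\alpha+2)}$, $\lambda=(\E\xi^\alpha)^{-1/\alpha}$, and $\kappa=-\alpha\lambda\{\delta+(\alpha+1)/2\}$.

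(b) In PA, let $\Prob(m>d)=\prod_{j=1}^d(j+\delta)/(j+\delta+\tau)$ with $\tau>2$, so that $m$ has survival exponent $\tau$. Then Theorem~\ref{thm:limit} holds with $\alpha=\min(\tau,\alpha_0)$ and $\beta=\min(1,|\tau-\alpha_0|)$, and
\begin{equation}\label{eq:phases}
 \wh k\asymp_p n^{2\beta/(\alpha+2\beta)}\quad\text{if }\tau\ne\alpha_0,\qquad
 \wh k\asymp_p(\log n)^4\quad\text{if }\tau=\alpha_0.
\end{equation}

(c) In NR, suppose that the weight tail satisfies Assumption~\ref{ass} for real arguments. Then Theorem~\ref{thm:limit} holds with the same $\eta$ and with $\kappa+\lambda\alpha(\alpha-1)/2$ in place of $\kappa$.
\end{corollary}

Constant $m$ in (a) gives Theorem~1 of Ref.~\cite{Wang}, and Pareto weights in (c) give its NR counterpart. Part (c) also covers the three non-Pareto weight laws examined there by simulation. In (b), $\alpha_0=2+\delta(\tau-1)/(\tau+\delta)$. For $\delta=0$, the degree exponent stays at $2$, yet the rank drops from $n^{1/2}$ to $n^{(\tau-2)/(\tau-1)}$ once $\tau<3$. For $\delta>0$, the logarithmic case occurs at $\tau=1+\sqrt{1+\delta}$.

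\subsection{Why regular variation does not give a limit law}
One would like to drop Assumption~\ref{ass} from Theorem~\ref{thm:limit}. This is impossible for any choice of normalization.

\begin{theorem}\label{thm:counter}
For every $\alpha>0$, there is an integer law satisfying Eq.~\eqref{eq:rv} such that, in the iid model, $\wh k\asymp_pa_n$ fails for every deterministic sequence $a_n$.
\end{theorem}

The law constructed in Sec.~\ref{S:counter} satisfies all of Assumption~\ref{ass} except monotonicity of $\eta$. Two widely separated thresholds both attain Eq.~\eqref{eq:oracle} up to a constant, and the selected rank does not settle on one scale.

\subsection{Pareto samples}
With $g=w=0$ and $Y$ Brownian, Eq.~\eqref{eq:criterion} is the limit criterion of Drees et al.~\cite{DJRW} for continuous Pareto samples. The uniqueness proposition of Ref.~\cite{Wang} is stated for $w>0$. Our argument includes this case as well.

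\begin{theorem}\label{thm:pareto}
If $X$ is standard Brownian motion and $w=0$, then almost surely $t\mapsto\Dl(t,1/2)$ has exactly one minimizer in $(0,1]$.
\end{theorem}

This is the hypothesis of Corollary~2.2 in Ref.~\cite{DJRW}, whose joint limit of the selected rank and exponent is therefore unconditional.

\section{Scope and implications}
\subsection{Inference for the selected exponent}
The tie and inverse-degree corrections of Ref.~\cite{Wang} have order $1/\wh d$. Theorem~\ref{thm:limit} gives $\sqrt{\wh k}/\wh d\Rightarrow\lambda T^{1/2+1/\alpha}$, so they affect the limit only when $\lambda>0$. For $0<\beta<1$ they leave the shift $\alpha\beta\kappa T^{\beta/\alpha}/(\alpha+\beta)$ in the third coordinate of Eq.~\eqref{eq:joint}. For $\beta=0$, an interval within distance $O_p(\wh k^{-1/2})$ of the raw or corrected estimate has coverage tending to zero. By Corollary~\ref{cor:examples}(b), all three cases occur in linear PA.

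\subsection{Limitations}
We do not treat edge numbers of infinite variance, nonlinear attachment, or the fit by discrete likelihood. When $\lambda=0$, the tie fraction has no effect on Eq.~\eqref{eq:joint}, and we do not determine its law. We also do not construct confidence intervals, which would require estimating the tail departure.

\bigskip
\begin{center}\large\textbf{Supplemental Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Conventions and three properties of the counts}
Positive constants $C,c$ depend only on the model unless stated otherwise, and may change between occurrences. We use the uniform convergence theorem, Potter's bounds, and Karamata's theorem~\cite{BGT}. By the Berry--Esseen inequality, a sum of independent variables bounded by $C$, with total variance $s^2$, lies in a given interval of length $y$ with probability at most $C(y+1)/s$.

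For $h\ge1$, define
\[
 \phi_h(y)=\sqrt h\,\{(y/h)^{3/8}+(y/h)^{5/8}\},\qquad r_h(y)=\phi_h(y)/y.
\]
The function $\phi_h$ is increasing and concave, and $r_h$ is decreasing. Also
\begin{equation}\label{eq:phi}
 \phi_h(y)\ge y^{3/8},\qquad \sum_{j\in\mathbb Z}\frac{2^{j/2}}{\phi_h(2^j)}\le C,\qquad
 r_h(Lh)\le2L^{-3/8}h^{-1/2}\quad(L\ge1).
\end{equation}
Let $\varphi(x)=\min\{1,(x-1)_+\}$. The selection arguments use the models only through the next proposition, which is proved in Secs.~\ref{S:nr} and \ref{S:pa}.

\begin{proposition}\label{prop:inputs}
Each model of Sec.~\ref{sec:models} has the following properties.

(P1) For every sequence $1\le h=h_n\le n$, the variables $K_n=\sup_{x\ge1}|N(x)-M(x)|/\phi_h(M(x))$ are tight.

(P2) Let $\zeta(x)=\varphi(x)+c_1\varphi(x/2)+c_2\varphi(x/4)$, with $(c_1,c_2)$ in a fixed bounded set. For all sufficiently large $b$, all $n$, all $u>0$, and all $z\in\R$,
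\[
 \Prob\Bigl\{\Bigl|\sum_i\zeta(D_i/b)-z\Bigr|\le u\sqrt{M(b)}\Bigr\}\le C\{u^c+M(b)^{-c}+b^{-c}\}.
\]

(P3) If $b\to\infty$ and $a=M(b)\to\infty$, then $a^{-1/2}(N-M)(bv^{-1/\alpha})\Rightarrow Y(v)$ in the sense of uniform convergence on compact subsets of $(0,\infty)$.
\end{proposition}

\section{Unrestricted selection under regular variation}\label{S:oracle}
Regular variation gives $\Hb(d)\to1/\alpha$ and $\Delta(d)\to0$, so $\varepsilon_n\to0$. Every $\Delta(d)$ is positive, because a step function cannot equal a Pareto tail. A minimizer $d_*$ in Eq.~\eqref{eq:oracle} therefore tends to infinity, and $\varepsilon_n^{-2}\le M(d_*)=o(n)$.

\subsection{Comparison with the population fit}
For an integer $d\ge1$ and real $k>0$, put
\begin{equation}\label{eq:general-fit}
 H(d,k)=\frac1k\int_d^\infty N(x)\frac{dx}x,\qquad
 \D(d,k)=\sup_{x\ge d}\left|\frac{N(x)}k-\Bigl(\frac xd\Bigr)^{-1/H(d,k)}\right|.
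\end{equation}
These equal $H_k$ and $\D_k$ when $d=D_{(k+1)}$. Differentiation in $H$ gives
\begin{equation}\label{eq:lip}
 \sup_{y\ge1}|y^{-1/H}-y^{-1/H'}|\le|\log(H/H')|.
\end{equation}

\begin{lemma}\label{lem:compare}
If $\epsilon=K_nr_h(M(d))+|k/M(d)-1|\le c$, then $|H(d,k)-\Hb(d)|+|\D(d,k)-\Delta(d)|\le C\epsilon$.
\end{lemma}
\begin{proof}
Since $y^{-3/8}\phi_h(y)$ is increasing, for $x\ge d$ we have
\[
 |N(x)/k-\Fb(x)/\Fb(d)|\le C\epsilon\{\Fb(x)/\Fb(d)\}^{3/8}.
\]
By Karamata's theorem, the integral of the right side against $dx/x$ is at most $C\epsilon$, uniformly in $d$. This bounds the first difference. The numbers $\Hb(d)$ are bounded away from zero, so Eq.~\eqref{eq:lip} bounds the second.
\end{proof}

\subsection{Exclusion of small ranks}
Wang~\cite{Wang} excludes small ranks by summing probability bounds for a linear contrast over dyadic scales. We follow that plan. Our contrast comes from an identity satisfied by every Pareto tail, so it needs no rate of convergence in Eq.~\eqref{eq:rv}.

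\begin{lemma}\label{lem:small}
Put $h=\varepsilon_n^{-2}$. For all fixed $A,B>0$,
\[
 \limsup_n\Prob\{\D_k\le A\varepsilon_n\text{ for some }k\le Bh\}\le C(A^2B)^c,
\]
with $C,c$ independent of $A,B$.
\end{lemma}
\begin{proof}
By (P1), it suffices to prove the bound on $\{K_n\le K\}$ with constants independent of $K$. Primed constants may depend on $A$ and $K$. Suppose that $k\le Bh$ and $\D_k\le A\varepsilon_n$. The empirical tail jumps by at least $1/k$ above the threshold, and the fitted tail is continuous. Hence $\D_k\ge1/(2k)$ and $k\ge\sqrt h/(2A)$.

Let $b$ be the smallest power of two with $M(b)\le k/2$. Since $k=o(n)$, we have $b\to\infty$ and $M(b)\ge ck\ge c'\sqrt h$. It follows that $K\phi_h(M(b))\le C'M(b)^{5/8}$. For large $n$, therefore, $N(b)\le k$ and $D_{(k+1)}\le b$.

For $j=0,1,2$, put
\[
 A_j=\int_1^2N(2^jbz)\,dz=\sum_i\varphi\{D_i/(2^jb)\},\qquad M_j=\int_1^2M(2^jbz)\,dz.
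\]
Each $M_j$ is comparable to $M(b)$. Replacing $N$ by the fitted Pareto tail changes each $A_j$ by at most $k\D_k$ and produces a geometric progression. Thus $|A_0A_2-A_1^2|\le Ck^2\D_k$. Since $|A_j-M_j|\le C'M(b)^{5/8}$, expansion around the $M_j$ gives
\[
 \left|A_0-\frac{2M_1}{M_2}A_1+\frac{M_0}{M_2}A_2-\frac{M_0M_2-M_1^2}{M_2}\right|
 \le CA\varepsilon_nM(b)+C'M(b)^{1/4}.
\]
This event depends on $b$ and not on $k$. It has the form in (P2), with $u=CA\sqrt{M(b)/h}+C'M(b)^{-1/4}$. Sum (P2) over the powers of two with $c'\sqrt h\le M(b)\le Bh$. Along them $M(b)$ decreases geometrically, so the sum is at most $C(A^2B)^c+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}
Take $h=\varepsilon_n^{-2}$ in (P1). We first find one rank with a small distance. Put $k=N(d_*)$. Since $M(d_*)\ge h$, Lemma~\ref{lem:compare} gives $\D(d_*,k)=O_p(\varepsilon_n)$ and $H(d_*,k)\to1/\alpha$ in probability. The value $d_*$ need not be an observed degree, so let $d_+$ be the smallest observed degree above it. This is the threshold of rank $k-1$. Because $N=k$ on $[d_*,d_+)$, the bound on $\D(d_*,k)$ gives $\log(d_+/d_*)=O_p(\varepsilon_n)$. Moreover
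\[
 H_{k-1}=\frac k{k-1}\{H(d_*,k)-\log(d_+/d_*)\}.
\]
Passing from $(d_*,k)$ to $(d_+,k-1)$ thus changes the empirical and fitted tails by $O_p(\varepsilon_n)$, by Eq.~\eqref{eq:lip}. Hence $\D_{\wh k}\le\D_{k-1}=O_p(\varepsilon_n)$.

Lemma~\ref{lem:small}, with $A$ large and then $B$ small, now gives $h/\wh k=O_p(1)$. Taking $x=\wh d$ in Eq.~\eqref{eq:stats} shows that $0\le1-N(\wh d)/\wh k\le\D_{\wh k}$. Together with $N\le M+K_n\phi_h(M)$, this gives $h/M(\wh d)=O_p(1)$. Consequently $r_h(M(\wh d))$ and $|\wh k/M(\wh d)-1|$ are both $O_p(\varepsilon_n)$. Lemma~\ref{lem:compare} yields $\Delta(\wh d)=O_p(\varepsilon_n)$ and $H_{\wh k}-\Hb(\wh d)=O_p(\varepsilon_n)$. The definition of $\varepsilon_n$ supplies the lower bound on $\Delta(\wh d)+\wh k^{-1/2}$.

For the lower bound on $\D_{\wh k}$, suppose that $\D_{\wh k}\le A\varepsilon_n$, $\wh k>h/A$, and $K_n\le K$, where $A<1/4$. For large $n$, the same steps give $M(\wh d)\ge h/(4A)$ and
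\[
 \Delta(\wh d)+M(\wh d)^{-1/2}\le C(1+K)A^{3/8}\varepsilon_n.
\]
This contradicts Eq.~\eqref{eq:oracle} when $A$ is small. Lemma~\ref{lem:small} with $B=1/A$ bounds the limiting probability of $\{\D_{\wh k}\le A\varepsilon_n,\ \wh k\le h/A\}$ by $CA^c$. This proves Eq.~\eqref{eq:oracle-thm}.

Finally, $\Delta(\wh d)\to0$ forces $\wh d\to\infty$, so $H_{\wh k}\to1/\alpha$ in probability.\qed

\section{Uniqueness of the limiting minimizer}\label{S:unique}
Fix $t_+>0$. Let $\mathcal C$ be the separable Banach space of continuous functions $y$ on $[0,t_+]$ with $y(v)=o(v^{1/4})$ at zero, normed by $\sup_vv^{-1/4}|y(v)|$. Write $\Dl(t,\theta;y)$ for Eq.~\eqref{eq:criterion} with $y$ in place of $X$. This function is jointly continuous and is convex in $(\theta,y)$. It is Lipschitz in $y$, uniformly for $t$ in a compact subset of $(0,t_+]$. Direct substitution shows that adding a linear combination of $v$ and $v\log v$ to $y$ leaves the residual $\mathcal R_{t,\theta}$ unchanged.

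\subsection{Properties of the Gaussian path}
\begin{lemma}\label{lem:gauss}
(a) The process $Y$ has paths in $\mathcal C$, and its Cameron--Martin space is dense in $\mathcal C$. In particular, its law has full support.

(b) Almost surely, $t\Dl(t,\theta)>w(t)$ for all $t>0$ and $\theta\in[0,1]$.

(c) The process $e^{-s/2}Y(e^s)$, $s\in\R$, is stationary and mixing.
\end{lemma}
\begin{proof}
Brownian motion also has the form \eqref{eq:Y}, with $\Phi(u)=\one\{u\le1\}$. In the other case, the first term of $\Phi$ produces a standard Brownian motion, since $\E Z=1$. We have $q(u)=u^{-1}\int_0^up-p(u)$. By Hardy's inequality, the increment of the remaining terms between $t$ and $t'$ has variance at most
\[
 C\|p(\cdot/t)-p(\cdot/t')\|_2^2\le C|t-t'|\sup_u|p(u/t)-p(u/t')|.
\]
Kolmogorov's continuity criterion gives $Y\in\mathcal C$. Since $Z$ has no atoms, the supremum tends to zero as $t'/t\to1$. Three consecutive increments of $Y$ of length $\epsilon$ therefore have covariance matrix $\epsilon\{\mathrm{Id}+o(1)\}$, locally uniformly in their position.

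(a) The Cameron--Martin space is dense if every nonzero continuous linear functional has positive variance~\cite{Bogachev}. Such a functional has the form $\int_{(0,t_+]}v^{-1/4}y(v)\,\nu(dv)$ for a finite signed measure $\nu\ne0$. The function $F(s)=\int_{[s,t_+]}v^{-1/4}\nu(dv)$ vanishes for $s>t_+$ and is not almost everywhere zero. For Brownian motion, the variance is $\int F^2>0$. In the other case, the functional is the white noise integral of
\[
 F(u/Z)+A(u)\xi+B(u)\chi
\]
for deterministic functions $A,B$. Suppose that this kernel vanishes almost everywhere. The pair $(\xi,\chi)$ has a positive density on the quadrant, and $F(u/Z)=0$ for small $\xi$. Hence $A=B=0$, and then $F=0$, almost everywhere. This is a contradiction.

(b) If $t\Dl(t,\theta)\le w(t)$, then $|\mathcal R_{t,\theta}(v)|\le w(t)-w(v)$ for $v\le t$. This implies $|Y(v)-Y(t)|\le L(t-v)$ for some integer $L$ and all $v<t$ near $t$. For every small dyadic $\epsilon$, three consecutive increments on the grid $\epsilon\mathbb Z$ are then at most $8L\epsilon$ in absolute value. At a given position this has probability at most $CL^3\epsilon^{3/2}$, and a compact time interval contains $O(1/\epsilon)$ positions. Let $\epsilon\to0$, and take a countable union over $L$ and the intervals.

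(c) Dilation acts unitarily on the kernels and converges weakly to zero. The process is therefore stationary Gaussian with covariance tending to zero, which implies mixing~\cite{CFS}.
\end{proof}

\subsection{The minimizing time and tie fraction}
Wang~\cite{Wang} proves uniqueness of the time for the lattice criterion by differentiability and duality. The final step there uses the fit at the earlier time as a competitor at the later time. We turn that comparison into a direct perturbation of the path. The argument for the tie fraction is Wang's, and we include it for completeness.

\begin{proposition}\label{prop:unique}
Let $\mathcal T$ be $(0,\infty)$ or $(0,1]$, and allow $g=w=0$. Almost surely, all minimizers of $\Dl$ on $\mathcal T\times[0,1]$ have the same time coordinate. If $\lambda>0$ and $\mathcal T=(0,\infty)$, there is at most one minimizing pair.
\end{proposition}
\begin{proof}
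We first define a countable family of null sets. Take an integer $t_+$ and disjoint compact intervals $\mathcal T_1,\mathcal T_2\subset\mathcal T\cap(0,t_+]$ with rational endpoints. Let $z_j(y)$ be the minimum of $\Dl(\cdot,\cdot;y)$ on $\mathcal T_j\times[0,1]$. Let $y_*$ range over a countable set of Cameron--Martin directions that is dense in $\mathcal C$. Define the Borel set
\[
 \mathcal A=\{y:(z_2-z_1)(y)=0,\ (z_2-z_1)(y+sy_*)<0\text{ for all }0<s\le1\}.
\]
The translates $\mathcal A+sy_*$, $0\le s\le1$, are pairwise disjoint. If $\mathcal A$ had positive probability under the law of $X$, the Cameron--Martin theorem would give positive probability to all of these uncountably many sets. Hence $\Prob(X\in\mathcal A)=0$.

Now fix a path $X$ satisfying Lemma~\ref{lem:gauss}(b), with minimizers $(t_1,\theta_1)$ and $(t_2,\theta_2)$, $t_1<t_2$, and minimum $z>0$. We show that $X$ belongs to one of the sets $\mathcal A$. Let $e$ be the residual $\mathcal R_{t_1,\theta_1}$, extended to $v>t_1$ by its formula. Then $X-e$ is a linear combination of $v$ and $v\log v$, and
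\[
 \int_0^{t_1}e(v)\frac{dv}v=0,\qquad |e|+w\le t_1z\quad\text{on }[0,t_1].
\]
For rational $t'>t_1$ near $t_1$, let $\wt e$ equal $e$ on $[0,t']$, move linearly to zero on $[t',2t'-t_1]$, and vanish afterwards. Put $\wt X=X-e+\wt e$. Its residual at $(t_2,1/2)$ is
\[
 \wt e(v)+\frac v{t_2}\log\frac v{t_2}\int_0^{t_2}\wt e(u)\frac{du}u.
\]
The integral tends to zero as $t'\downarrow t_1$. Therefore
\[
 t_2\Dl(t_2,1/2;\wt X)\le\max\{t_1z,w(t_2)\}+o(1)<t_2z
\]
for $t'$ close enough to $t_1$. Fix such a $t'$, and choose $\mathcal T_1\ni t_1$ with right endpoint $t'$ and $\mathcal T_2\ni t_2$.

The direction $y_0=\wt X-X$ vanishes on $[0,t']$, so $z_1(X+sy_0)=z$. Convexity in $(\theta,y)$ gives $z_2(X+sy_0)\le z-\epsilon s$ for $0\le s\le1$ and some $\epsilon>0$. Since $z_2-z_1$ is Lipschitz, $(z_2-z_1)(X+sy_*)<0$ for all $0<s\le1$ whenever $y_*$ is sufficiently close to $y_0$. Thus $X\in\mathcal A$, which proves the first assertion.

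Next let $\lambda>0$ and $\mathcal T=(0,\infty)$, and suppose that $\theta_1<\theta_2$ both give the minimum $z$ at time $t$. By convexity, so does any $\theta\in(\theta_1,\theta_2)$. If $v$ attains the maximum in Eq.~\eqref{eq:criterion} at $\theta$, then $v>0$, and the convex function $\theta'\mapsto|\mathcal R_{t,\theta'}(v)|$ has an interior maximum on $[\theta_1,\theta_2]$. It is therefore constant. The slope of the residual in $\theta'$ is $-2w(t)(v/t)\{1+\log(v/t)\}$, so the only maximizer is $v_*=t\exp(-1)$.

For $s$ near $t$, continuity gives $\theta(s)\in(0,1)$ with $J(s,\theta(s))=J(t,\theta)$. Since $I'(s)=X(s)/s$, the residual $\mathcal R_{s,\theta(s)}(v)$ has a jointly continuous derivative in $s$. At $(s,v)=(t,v_*)$, this derivative is $(2\theta-1)w(t)v_*/t^2$, whose absolute value is less than $z$. The maximizing points at time $s$ tend to $v_*$ as $s\downarrow t$. Hence $s\Dl(s,\theta(s))<tz+(s-t)z=sz$ for $s>t$ near $t$, contradicting minimality.
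\end{proof}

\subsection{Proof of Theorem~\ref{thm:pareto}}
By Proposition~\ref{prop:unique}, only attainment remains, and we use a three-point contrast as in Ref.~\cite{Wang}. The functional $y(b)-4y(b/2)+4y(b/4)$ annihilates $v$ and $v\log v$. For $b\le t\le2b$, it follows that
\[
 |X(b)-4X(b/2)+4X(b/4)|\le18b\,\Dl(t,1/2).
\]
The contrast is Gaussian with variance $cb$, so $\Prob\{\min_{b\le t\le2b}\Dl(t,1/2)\le z\}\le Cz\sqrt b$. The Borel--Cantelli lemma along $b=2^{-j}$ shows that $\Dl(t,1/2)\to\infty$ as $t\downarrow0$. Continuity gives a minimizer in $(0,1]$.\qed

\section{The joint limit at the selected rank}\label{S:limit}
\subsection{The criterion on a compact range of ranks}\label{S:compact}
This subsection does not use monotonicity of $\eta$. For an integer $b$, put $G(b)=C_Fb^{-\alpha}$ and $\alpha(b)=\alpha$ if $\beta>0$. Put $G(b)=\exp f(\log b)$ and $\alpha(b)=-f'(\log b)$ if $\beta=0$. Define
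\[
 x_b(v)=bv^{-1/\alpha(b)},\qquad s_b(v)=2\{x_b(v)-\lfloor x_b(v)\rfloor\}-1.
\]
Let $S=S_b$ be nonincreasing right-continuous step functions with jumps only at integers. We say that $S$ has profile $y\in\mathcal C$ with normalizer $a=a(b)$ if, as $b\to\infty$,
\begin{equation}\label{eq:profile}
 S(x_b(v))/a=v+\eta(b)\{y(v)+s_b(v)w(v)+o(1)v^{1/4}\}
\end{equation}
uniformly on $(0,t_+]$.

\begin{lemma}\label{lem:expand}
(a) The function $\Fb$ has profile $g+w$ with normalizer $G(b)$.

(b) Suppose that $S$ has profile $y$. For an integer $d=x_b(t)$, put $k=S(d)+\theta\{S(d-1)-S(d)\}$, and compute Eq.~\eqref{eq:general-fit} with $S$ in place of $N$. Uniformly for $\theta\in[0,1]$ and $t$ in a compact subset of $(0,t_+)$,
\[
 \frac ka=t+o(1),\qquad
 \frac{1/H(d,k)-\alpha(b)}{\eta(b)}=\frac\alpha t(J-I)+o(1),\qquad
 \frac{\D(d,k)}{\eta(b)}=\Dl(t,\theta;y)+o(1),
\]
where $J=J(t,\theta)$ and $I=I(t)$ are computed from $y$.
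\end{lemma}
\begin{proof}
(a) Write $x=x_b(v)=b\exp(s)$. If $\beta>0$, then $\Fb(x)=\Fb(\lfloor x\rfloor)$ gives
\[
 \Fb(x)/G(b)=v\{1+\kappa\eta(x)+\alpha(x-\lfloor x\rfloor)/x+o(\eta(x))\}.
\]
Locally uniformly in $v$, we have $\eta(x)/\eta(b)\to v^{\beta/\alpha}$ and $1/\{x\eta(b)\}\to\lambda v^{1/\alpha}$. If $\beta=0$, then $1/x=o(\eta(x))$, and Taylor's formula gives
\[
 \log\frac{\Fb(x)}{vG(b)}=\int_0^s(s-u)f''(\log b+u)\,du+o(\eta(x))
 =\eta(b)\{\kappa s^2/2+o(1)\}
\]
locally uniformly. This proves the claim for $v$ bounded away from zero.

In both cases, for any $\epsilon>0$ and large $b$, the absolute value of $\log\{\Fb(x)/(vG(b))\}$ is at most $C\eta(b)\exp(\epsilon|s|)$ by Potter's bounds. It is also at most $\epsilon(1+|s|)$, where for $\beta=0$ we use the convergence of $f'$. Hence $|\Fb(x)/G(b)-v|\le C\eta(b)v^{1/2}$ on $(0,t_+]$, which controls small $v$.

(b) Write $\eta=\eta(b)$. The values $S(d)$ and $S(d-1)=S(d-)$ correspond to $s_b=-1$ and $s_b\to1$. Thus $k/a=t+\eta\{J+o(1)\}$. The function $s_b$ oscillates with mean zero and vanishing period, so $\int_0^ts_bw\,dv/v\to0$ uniformly. Substituting $x=x_b(v)$ in Eq.~\eqref{eq:general-fit} gives $\alpha(b)kH(d,k)/a=t+\eta\{I+o(1)\}$. Dividing these two expansions proves the second assertion.

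The fitted tail at $x_b(v)$ is $(v/t)^{1/(\alpha(b)H(d,k))}$. Expanding in the exponent gives, uniformly for $0<v\le t$,
\[
 \frac{S(x_b(v))-k\{x_b(v)/d\}^{-1/H(d,k)}}a=\eta\{\mathcal R_{t,\theta}(v)+s_b(v)w(v)+o(1)\}.
\]
On each unit interval of $x$, the function $s_b$ runs from $-1$ to $1$ while $v$ changes by $o(1)$. By uniform continuity, the supremum of $|\mathcal R_{t,\theta}+s_bw|$ differs by $o(1)$ from the maximum of $|\mathcal R_{t,\theta}|+w$. Division by $k/a$ completes the proof.
\end{proof}

Applying the lemma to $\Fb$ at $t=1$ and $\theta=0$ gives
\begin{equation}\label{eq:Delta}
 \Delta(d)\sim\Delta_0\eta(d),\qquad \Delta_0=\Dl(1,0;g+w)>0.
\end{equation}
Positivity holds because either $w(1)>0$, or $w=0$ and $g$ is not a linear combination of $v$ and $v\log v$.

For the observed counts, take $b=b_n$ and $h=a_n\sim nG(b_n)$. By (P3), the process $Y_n(v)=a_n^{-1/2}(N-M)(x_b(v))$ converges in distribution to $Y$ locally uniformly. By (P1) and Potter's bounds, $|Y_n(v)|\le CK_nv^{1/3}$ on $(0,t_+]$. Every subsequence thus has a further subsequence with an almost sure representation on which $(Y_n,K_n)$ converges and $N$ has profile $X$ for every $t_+$. On this representation, Lemma~\ref{lem:expand}(b) applies uniformly to all ranks with $k/a_n$ in a compact subset of $(0,\infty)$, at the pairs
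\[
 (t_k,\theta_k),\qquad t_k=(D_{(k+1)}/b_n)^{-\alpha_n}=k/a_n+o(1).
\]
The times $t_k$ become dense. If $\lambda>0$, Eq.~\eqref{eq:profile} shows that each tie in this range contains $\{2w(t)+o(1)\}\sqrt{a_n}\to\infty$ vertices. The pairs then become dense in $(0,\infty)\times[0,1]$.

\subsection{Exclusion of large ranks}
Equation~\eqref{eq:Delta} and monotonicity of $\eta$ show that $\varepsilon_n$ has order $a_n^{-1/2}$. Theorem~\ref{thm:oracle} therefore gives $a_n/\wh k=O_p(1)$.

\begin{lemma}\label{lem:large}
Under Assumption~\ref{ass}, $\wh k/a_n=O_p(1)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:oracle}, it suffices to bound $M(\wh d)/a_n$, and $\eta(\wh d)=O_p(\eta(b_n))$. If $\beta>0$, then $\wh d\le b_n/L$ implies $\eta(\wh d)\ge\{1+o(1)\}L^\beta\eta(b_n)$. This proves the claim in that case.

Let $\beta=0$, so that $w=0$. Equation~\eqref{eq:second-zero} gives $\Fb(d-1)/\Fb(d)=1+o(\eta(d))$. A rank $k$ with threshold $d$ lies between $N(d)$ and $N(d-1)$. Lemma~\ref{lem:compare} with $h=a_n$ and Eq.~\eqref{eq:Delta} therefore show that, as $d\to\infty$ with $M(d)\ge La_n$ and $L\ge1$,
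\begin{equation}\label{eq:far}
 |\D_k-\Delta_0\eta(d)|\le o(\eta(d))+CK_nL^{-3/8}a_n^{-1/2}.
\end{equation}
For $L\ge2$, such thresholds satisfy $\eta(d)\ge\eta(b_n)=a_n^{-1/2}$. Since $\wh d\to\infty$, the event $M(\wh d)\ge La_n$ forces
\[
 \sqrt{a_n}\D_{\wh k}\ge\Delta_0-CK_nL^{-3/8}-o_p(1).
\]
By Sec.~\ref{S:compact}, we also have $\sqrt{a_n}\D_{\wh k}\le\min_{1\le t\le t_+}\Dl(t,1/2)+o(1)$ for each $t_+$. It remains to prove that $\inf_{t\ge1}\Dl(t,1/2)<\Delta_0$ almost surely.

Let $R_g$ and $R_t$ be the residuals at time one of $g$ and of $v\mapsto t^{-1/2}Y(tv)$, and let $\|\cdot\|$ be the supremum norm on $[0,1]$. The difference $g(tv)/t-g(v)$ is a linear combination of $v$ and $v\log v$. For $t\ge1$, it follows that
\[
 \Dl(t,1/2)=\|R_g+t^{-1/2}R_t\|\le(1-t^{-1/2})\Delta_0+t^{-1/2}\|R_g+R_t\|.
\]
The event $\|R_g+R_1\|<\Delta_0$ contains a neighborhood of $Y=-g$, so it has positive probability by Lemma~\ref{lem:gauss}(a). By Lemma~\ref{lem:gauss}(c) and the ergodic theorem, almost surely $\|R_g+R_t\|<\Delta_0$ for some $t=2^j\ge1$. At this time $\Dl(t,1/2)<\Delta_0$.
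\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
The pair $(\wh k/a_n,\theta_{\wh k})$ is tight in $(0,\infty)\times[0,1]$. Include it in the subsequential representation of Sec.~\ref{S:compact}, and call its limit $(T',\Theta')$. Lemma~\ref{lem:expand} gives Eq.~\eqref{eq:joint} along this subsequence, with $(T',\Theta')$ in place of $(T,\Theta)$.

Every value $\Dl(t,\theta)$ is a limit of $\sqrt{a_n}\D_k$ along suitable ranks, by the density statements in Sec.~\ref{S:compact}. Minimality of $\wh k$ therefore makes $(T',\Theta')$ a global minimizer. In particular, the minimum is attained. Proposition~\ref{prop:unique} identifies $T'$, and also $\Theta'$ if $\lambda>0$, as functions of $X$. All subsequential limits of the stated coordinates thus have the same law.

If $\beta=0$, then $\alpha_n-\alpha=\int_{\log b_n}^\infty f''\sim\kappa\int_{b_n}^\infty\eta(x)\,dx/x$. Slow variation makes this integral divided by $\eta(b_n)$ tend to infinity.\qed

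\subsection{Proof of Theorem~\ref{thm:counter}}\label{S:counter}
Let $z_{\min}$ be the minimum of $\Dl$ for Brownian $Y$, $\beta=0$, and $\kappa=1$. It is attained by Theorem~\ref{thm:limit}, and it is positive by Lemma~\ref{lem:gauss}(b). Choose $\vartheta>0$ so small that $z_0=\Delta_0\vartheta/(1+\vartheta)$ satisfies $p_1=\Prob(z_{\min}>z_0)>0$. Full support gives $p_2=\Prob(z_{\min}<z_0)>0$.

For large $d$, let $\Fb(d)=\exp f(\log d)$, where $f'(u)\to-\alpha$ and
\[
 f''(\log x)=\eta(x)=\frac{\vartheta+\sin^2\sqrt{\log x}}{(\log x)^2}.
\]
The function $\eta$ is slowly varying, so Sec.~\ref{S:compact} and Eq.~\eqref{eq:far} apply. Let $d_j$ and $b_j'$ be the integer parts of $\exp(\pi^2j^2)$ and $\exp\{\pi^2(j+1/2)^2\}$. Put $a_j'=\eta(b_j')^{-2}$, and choose $n=n_j$ with $M(b_j')\sim a_j'$. Theorem~\ref{thm:oracle} gives $a_j'/\wh k=O_p(1)$.

We have $M(d_j)/a_j'\to\infty$ and $\eta(d_j)/\eta(b_j')\to\vartheta/(1+\vartheta)$. By (P1), the rank $k=\lfloor M(d_j)\rfloor$ has threshold $\{1+o_p(1)\}d_j$, so Eq.~\eqref{eq:far} gives $\sqrt{a_j'}\D_k\to z_0$ in probability. When $z_{\min}>z_0$, this rank beats every rank of order $a_j'$. Hence
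\[
 \liminf_j\Prob(\wh k>La_j')\ge p_1\qquad\text{for every }L.
\]
On the other hand, $\eta(d)\ge\vartheta/(\log b_j')^2$ for $2\le d\le b_j'$. By Eq.~\eqref{eq:far}, $M(\wh d)\ge La_j'$ forces $\sqrt{a_j'}\D_{\wh k}\ge z_0-CK_nL^{-3/8}-o_p(1)$. It follows that
\[
 \lim_{L\to\infty}\liminf_j\Prob(a_j'/L\le\wh k\le La_j')\ge p_2.
\]
If $\wh k\asymp_pa_n$, the second display makes $a_{n_j}/a_j'$ bounded, and this contradicts the first.\qed

\section{Independent samples and Norros--Reittu graphs}\label{S:nr}
\subsection{A maximal inequality for counts}
Let $N'(x)=\#\{i\le n:V_i>x\}$ for integer variables $V_i$, and break ties by subtracting independent uniform variables on $(0,1)$. Call $N'$ \emph{regular} if the number $\Xi$ of perturbed values in any interval with $\E\Xi\ge1$ satisfies $\E(\Xi-\E\Xi)^4\le C(\E\Xi)^2$. Counts of independent variables are regular, and they remain so after one arbitrary variable is added.

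\begin{lemma}\label{lem:regular}
Let $N'$ be regular, with $|\E N'-M|\le K\phi_h(M)$ for a constant $K$. Then $N'$ satisfies (P1) for this $h$. If $b\to\infty$ and $h=M(b)\to\infty$, then $h^{-1/2}(N'-\E N')(bv^{-1/\alpha})$ is asymptotically equicontinuous on compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
For an integer $0\le j\le n$, let $e_j$ be the centered number of perturbed values above a level at which the expected number is $j$. Then $\E|e_j-e_l|^4\le C|j-l|^2$. The dyadic maximal inequality~\cite{Moricz} gives $\E\max_{i\le j}|e_{l+i}-e_l|^4\le Cj^2$. If $j\le\E N'(x)\le j+1$, monotonicity places $(N'-\E N')(x)$ between $e_j-1$ and $e_{j+1}+1$. A union bound over blocks of length $\epsilon h$ proves equicontinuity. We also obtain
\[
 \E\sup_{x:M(x)\le2^j}|N'(x)-\E N'(x)|\le C\{1+2^{j/2}+\sqrt{K\phi_h(2^j)}\},\qquad j\in\mathbb Z.
\]
Fix $0<\epsilon<1$, divide by $\phi_h(2^{j-1})$, and sum over the $j$ with $\phi_h(2^j)>\epsilon$. By Eq.~\eqref{eq:phi} and the geometric growth of $\phi_h(2^j)$, the sum is bounded in terms of $K$ and $\epsilon$. On the half-line where $\phi_h(M(x))\le\epsilon$, we have $M\le\phi_h(M)$, and $N'$ vanishes except with probability $(K+1)\epsilon$. This proves (P1).
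\end{proof}

\subsection{Proof of Proposition~\ref{prop:inputs} for iid and NR degrees}
We treat NR. The iid case is the same argument with $W_i=D_i$.

We use the following device from Ref.~\cite{Wang}. Finner's inequality~\cite{Finner} states that $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$ for nonnegative functions of independent variables, provided each variable enters at most two of the functions. Let $Z_i$ be a fixed bounded centered function of $W_i$, $D_i$, and the $i$th tie-breaking variable. Given the weights, each edge affects at most two of the $Z_i$, and the law of $Z_i$ depends only on $W_i$. Applying Finner's inequality conditionally and then Jensen's inequality gives
\begin{equation}\label{eq:mgf}
 \E\exp\Bigl(s\sum_iZ_i\Bigr)\le\{\E\exp(2sZ_1)\}^{n/2},\qquad
 \Var\sum_iZ_i\le2n\E Z_1^2.
\end{equation}
The second bound follows from the first as $s\to0$. For a count $\Xi$, the first bound is at most $\exp(Cs^2\E\Xi)$ when $|s|\le1$. Taking $s=\pm(\E\Xi)^{-1/2}$ shows that $N$ is regular. Since $\E N=M$, Lemma~\ref{lem:regular} gives (P1) and the equicontinuity in (P3).

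By the Poisson Chernoff bound, the probability that $\one\{D_1>x\}\ne\one\{W_1>x\}$ and $|W_1/x-1|>\epsilon$ is exponentially small in $x$. Regular variation then shows that the two indicators differ with probability $o\{\Prob(W_1>x)\}$. In particular, $\Fb(x)\sim\Prob(W_1>x)$. By Eq.~\eqref{eq:mgf}, the centered counts of degrees and of weights above $bv^{-1/\alpha}$ differ by $o_p(\sqrt a)$. The Lindeberg theorem for the weights gives Brownian finite-dimensional limits, proving (P3).

The function $\zeta$ in (P2) is Lipschitz and is constant on $[0,1]$ and on $[8,\infty)$. Use the Poisson variance when $b/2\le W_1\le16b$, and the Chernoff bound otherwise. This gives
\[
 \E|\zeta(D_1/b)-\zeta(W_1/b)|^2\le C\Fb(b)/b.
\]
By Eq.~\eqref{eq:mgf}, the two centered sums differ by more than $b^{-1/3}\sqrt{M(b)}$ with probability at most $Cb^{-1/3}$. Since $\zeta\ge1/4$ on $[5/4,2]$, the sum $\sum_i\zeta(W_i/b)$ has variance at least $cM(b)$ for large $b$. The Berry--Esseen inequality bounds the probability in (P2) by $C\{u+b^{-1/3}+M(b)^{-1/2}\}$.\qed

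\section{Preferential attachment with random edge numbers}\label{S:pa}
\subsection{A representation by a Gamma random walk}
We use the embedding of PA in birth processes~\cite{AGS,WangResnick}. The resulting Gamma variables are closely related to the P\'olya urn representation of Ref.~\cite{BBCS}.

Given the edge numbers, take independent Gamma variables $\xi_i$ of shapes $m_i+\delta$ and independent unit Poisson processes $P_i$. Put
\[
 \mathcal B_i(\sigma)=m_i+P_i\{\xi_i(\sigma-1)\},\qquad\sigma\ge1.
\]
By Kendall's representation~\cite{Kendall}, $u\mapsto\mathcal B_i(e^u)$ is a pure birth process with rate $j+\delta$ in state $j$. Let $\sigma_1=\sigma_2=1$, and give vertex $i$ the degree $\mathcal B_i(\sigma/\sigma_i)$ at time $\sigma\ge\sigma_i$. For $j\ge3$, let $\sigma_j$ be the time of the $m_j$th jump after $\sigma_{j-1}$ among the vertices $i<j$. The jump chain follows the PA rule, so we may take $D_i=\mathcal B_i(\sigma_n/\sigma_i)$.

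Given all $(m_i,\xi_i)$, the jumps between $\sigma_{j-1}$ and $\sigma_j$ occur at the constant rate $\sum_{i<j}\xi_i/\sigma_i$. By the strong Markov property, the variables $\chi_j=(\sigma_j-\sigma_{j-1})\sum_{i<j}\xi_i/\sigma_i$ are conditionally independent Gamma variables of shapes $m_j$. Hence the triples $(m_j,\xi_j,\chi_j)$, $j\ge3$, are iid and independent of $(\xi_1,\xi_2)$. With $\Sigma_j=\sigma_j\sum_{i\le j}\xi_i/\sigma_i$, the definitions give
\begin{equation}\label{eq:walk}
 \Sigma_j=\Sigma_{j-1}+\chi_j+\xi_j,\qquad \sigma_j/\sigma_{j-1}=1+\chi_j/\Sigma_{j-1}.
\end{equation}
Thus $\Sigma_j$ is a random walk whose steps have mean $\omega=\alpha_0\mu$ and finite variance.

Define
\[
 U_i(x)=\bigl(\inf\{\sigma\ge1:\mathcal B_i(\sigma)>x\}\bigr)^{-\alpha_0},\qquad
 S_i=n(\sigma_i/\sigma_n)^{\alpha_0},\qquad R(y)=\#\{i\le n:S_i\le y\}.
\]
Then $D_i>x$ exactly when $S_i\le nU_i(x)$. Since $S_i$ is nondecreasing in $i$,
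\begin{equation}\label{eq:count}
 N(x)=\sum_{i\le n}\one\{i\le R(nU_i(x))\}.
\end{equation}
The $U_i$ share one law and are independent for $i\ge2$. Vertex $1$ changes each count by at most one and does not affect the estimates below. The exponential holding times show that $\E[U(d)\mid m]$ is the product in Eq.~\eqref{eq:pa-tail}, which is at most $C(m/d)^{\alpha_0}$. In particular, $\E U(x)=\Fb(x)$.

\subsection{Fluctuations of the arrival times}
\begin{lemma}\label{lem:clock}
(a) For all $n$, $h\ge1$, and $K\ge1$, outside an event of probability $CK^{-c}$,
\[
 |R(y)-y|\le K\phi_h(y)\qquad\text{for all }0<y\le n.
\]
(b) If $a\to\infty$ and $a/n\to0$, then $\rho_n(s)=a^{-1/2}\{R(as)-as\}$ converges in distribution, locally uniformly on $(0,\infty)$, to
\[
 \rho(s)=\W\bigl[(\chi/\mu-\gamma)(s/u)\one\{u>s\}-(\gamma-1)\one\{u\le s\}\bigr],
\]
where $\gamma=(\xi+\chi)/\omega$. This holds jointly with Donsker's theorem for the pairs $(\xi_j,\chi_j)$.
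\end{lemma}
\begin{proof}
Fix an integer $i_0\ge3$. By Kolmogorov's inequality on dyadic blocks, the event $\mathcal G=\{\Sigma_j\ge\omega j/2\text{ for all }j\ge i_0\}$ has probability at least $1-C/i_0$. Put $B_j=\Sigma_{j-1}-\omega j$. This variable is independent of $\chi_j$, and $\E B_j^2\le Cj$. On $\mathcal G$, for $j>i_0$, Eq.~\eqref{eq:walk} gives
\[
 \alpha_0\log\frac{\sigma_j}{\sigma_{j-1}}
 =\frac1j+\frac{\chi_j-\mu}{\mu j}-\frac{B_j}{\omega j^2}
 -\frac{(\chi_j-\mu)B_j}{\mu\omega j^2}
 +O\Bigl(\frac{\chi_j^2}{j^2}+\frac{\chi_jB_j^2}{j^3}\Bigr).
\]
Let $Q_i$ be the sum of the second and third terms over $i<j\le n$. The fourth term is a martingale difference with variance $O(j^{-3})$, and the last has mean $O(j^{-2})$. Doob's inequality and $\E|B_j|\le C\sqrt j$ yield, for $i\ge i_0$,
\begin{equation}\label{eq:clock}
 \E\max_{i\le l\le n}|Q_l|\le Ci^{-1/2},\qquad
 \E\Bigl[\max_{i\le l\le n}|\log(l/S_l)-Q_l|;\mathcal G\Bigr]\le C/i.
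\end{equation}

(a) Sum Eq.~\eqref{eq:clock} over dyadic blocks using Eq.~\eqref{eq:phi}, and apply Markov's inequality. Outside an event of probability $Ci_0^{-1/2}$,
\[
 |\log(i/S_i)|\le\min\{1,i_0\phi_h(i)/i\}\qquad(i_0\le i\le n).
\]
For these labels, $|S_i-i|\le Ci_0\phi_h(S_i)$. For the earlier labels, put $i_1=\min(i_0,n)$. Equation~\eqref{eq:walk} gives $\sigma_{i_1}\le\Sigma_{i_1}/\Sigma_2$. Outside a further event of probability $Ci_0^{-c}$, we have $\Sigma_{i_1}\le i_0^2$ and $\Sigma_2\ge1/i_0$. Then $ci_0^{-3\alpha_0}\le S_i\le Ci_0$ for $i\le i_1$. Altogether,
\[
 |S_i-i|\le K'\phi_h(S_i)\quad\text{for all }i\le n,\qquad K'=Ci_0^{1+2\alpha_0}.
\]
Taking $i=R(y)$ gives $R(y)\le y+K'\phi_h(y)$. The convex function $y-K'\phi_h(y)$ vanishes at zero, so it increases wherever it is positive. For $y<n$, taking $i=R(y)+1$ therefore gives $R(y)\ge y-K'\phi_h(y)-\min(1,y)$, and $R(n)=n$. Hence $|R(y)-y|\le(K'+1)\phi_h(y)$. Choose $i_0$ to be a small power of $K$.

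(b) Equation~\eqref{eq:clock} gives $i-S_i=iQ_i+o_p(\sqrt a)$, uniformly for $i/a$ in a compact subset of $(0,\infty)$. The terms with $j>La$ contribute $O_p(L^{-1/2})$ to $iQ_i/\sqrt a$. Let $W_\chi$ and $W_\gamma$ be the Brownian limits of the partial sums of $\chi_j/\mu-1$ and $\gamma_j-1$. At $i=\lceil as\rceil$, Donsker's theorem gives the locally uniform limit
\[
 \frac{i-S_i}{\sqrt a}\Rightarrow s\int_s^\infty\frac{dW_\chi(u)}u-s\int_s^\infty\frac{W_\gamma(u)}{u^2}\,du.
\]
Integration by parts identifies this with $\rho(s)$. Since $\rho$ is continuous, inverting the monotone map $i\mapsto S_i$ proves the claim.
\end{proof}

\subsection{Comparison with independent counts}
For a deterministic function $\psi$ with $|\psi|\le K\phi_h$, put
\[
 N^\psi(x)=\sum_{i\le n}\one\{i\le nU_i(x)+\psi(nU_i(x))\}.
\]
We use only functions for which $\{y+\psi(y)\}_+$ is nondecreasing, so that $N^\psi$ is a regular count. Write $N^0$ and $N^\pm$ for the choices $\psi=0$ and $\psi=\pm K\phi_h$. With $y=nU(x)$, the mean of $N^\psi(x)$ is $\E\min\{n,\lfloor y+\psi(y)\rfloor_+\}$. Hence $|\E N^0-M|\le1$, and Jensen's inequality gives
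\begin{equation}\label{eq:mean}
 |\E N^\psi(x)-M(x)|\le(K+1)\E\phi_h(nU(x))\le(K+1)\phi_h(M(x)).
\end{equation}
By Eq.~\eqref{eq:count} and Lemma~\ref{lem:clock}(a), $N^-\le N\le N^+$ outside an event of probability $CK^{-c}$. Lemma~\ref{lem:regular} now proves (P1). Taking $h=n$ also confirms that Eq.~\eqref{eq:pa-tail} is the limiting tail.

Put $\ell=\ell(b)=b^{\alpha_0}\Fb(b)$. By Eq.~\eqref{eq:pa-tail}, $\ell\to\E\xi^{\alpha_0}$, which is finite exactly when $\E m^{\alpha_0}<\infty$. Jensen's inequality can be improved when $\ell$ is large. Let $3/8\le s\le5/8$, let $x$ be comparable to $b$, and split at $m=A=\ell^{1/(2\alpha_0)}$. H\"older's inequality gives
\[
 \E U(x)^s\le\{\E[U(x);m\le A]\}^s+\Fb(x)^s\Prob(m>A)^{1-s}\le C\Fb(b)^s\ell^{-c}.
\]
Let $U'$ be an independent copy of $U$. With $h=M(b)$, we obtain
\begin{equation}\label{eq:ell}
 \E\phi_h(nU(x))\le C\sqrt h\,\ell^{-c},\qquad
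 \sum_i\Prob\{i\le nU(x)\}^2\le n\E\sqrt{U(x)U'(x)}\le Ch\ell^{-c}.
\end{equation}

\subsection{The functional limit}
We prove (P3), taking $h=a=M(b)$ and $x=bt^{-1/\alpha}$, with $t$ in a compact subset of $(0,\infty)$. The expected number of labels at which the indicators in $N^\psi(x)$ and $N^0(x)$ differ is $O(\sqrt a)$. This also bounds the variance of $N^\psi(x)-N^0(x)$. By the equicontinuity in Lemma~\ref{lem:regular},
\begin{equation}\label{eq:shift}
 (N^\psi-N^0)(x)=\E(N^\psi-N^0)(x)+o_p(\sqrt a)\quad\text{uniformly in }t.
\end{equation}

Suppose first that $\E m^{\alpha_0}=\infty$. Equations~\eqref{eq:mean}--\eqref{eq:shift} and $N^-\le N\le N^+$ give $N-N^0=o_p(\sqrt a)$ uniformly. By the second bound in Eq.~\eqref{eq:ell}, the covariance of $N^0/\sqrt a$ at $t,t'$ tends to $\min(t,t')$. The Lindeberg theorem and Lemma~\ref{lem:regular} give the Brownian limit.

Now suppose that $\E m^{\alpha_0}<\infty$, so that $\alpha=\alpha_0$. The Poisson law of large numbers gives $x^\alpha U(x)\to\xi^\alpha$ almost surely. The means also converge, so the convergence holds in $L^1$. Thus $nU(x)/a\to tZ$ in $L^1$, uniformly in $t$.

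Let $\psi_1$ be locally Lipschitz on $(0,\infty)$, with $|\psi_1|\le K\phi_1$, and suppose that it equals $K\phi_1$ or $-K\phi_1$ outside a compact interval. For large $a$, the function $\psi(y)=\sqrt a\,\psi_1(y/a)$ satisfies our monotonicity requirement. In the mean of $N^\psi$, truncation at zero matters only for $y=O(a^{1/5})$ and costs $O(a^{1/5})$. Truncation at $n$ requires $y>n/2$ and costs $O(\phi_a(n)a/n)=o(\sqrt a)$. Since $\psi_1$ is uniformly continuous, Eq.~\eqref{eq:shift} becomes
\begin{equation}\label{eq:bracket}
 a^{-1/2}(N^\psi-N^0)(x)\to\E\psi_1(tZ)\quad\text{in probability, uniformly in }t.
\end{equation}

Extend $\rho_n$ by zero beyond $n/a$, and let $\E_Z$ denote averaging over an independent $Z$. Fix $\epsilon>0$. By Lemma~\ref{lem:clock}, $\rho_n$ is tight on compact intervals with continuous limits, and $\sup_s|\rho_n(s)|/\phi_1(s)$ is tight. Hence there are finitely many pairs $\psi_1^-\le\psi_1^+$ of the above kind, each with $\sup_t\E(\psi_1^+-\psi_1^-)(tZ)\le\epsilon$, such that one pair encloses $\rho_n$ with probability at least $1-\epsilon$ for large $n$. On that event, Eq.~\eqref{eq:count} places $N$ between the two corresponding counts. Applying Eq.~\eqref{eq:bracket} to these finitely many functions and letting $\epsilon\to0$ gives
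\[
 a^{-1/2}(N-M)(x)=a^{-1/2}(N^0-\E N^0)(x)+\E_Z\rho_n(tZ)+o_p(1)
\]
uniformly in $t$.

At a fixed $t$, replace $\one\{i\le nU_i(x)\}$ in the first term by $\one\{i\le atZ_i\}$, where $Z_i=\xi_i^\alpha/\E\xi^\alpha$. The $L^1$ convergence shows that the centered change has variance $o(1)$. Both terms are now functions of the pairs $(\xi_i,\chi_i)$. The Lindeberg theorem, applied jointly with the partial sums in Lemma~\ref{lem:clock}(b), gives the limit
\[
 \W[\one\{u\le tZ\}-p(u/t)]+\E_Z\rho(tZ).
\]
The first term converges as a process by Lemma~\ref{lem:regular}, and the second by Lemma~\ref{lem:clock} and dominated convergence. Averaging the kernel of $\rho(tZ)$ over $Z$ gives $(\chi/\mu-\gamma)q(u/t)-(\gamma-1)p(u/t)$. The two kernels add to $\Phi(u/t)$, which proves (P3).

\subsection{Anticoncentration by splitting pairs of vertices}
To prove (P2), we may assume that $u\le1\le M(b)$. Write $\Pi$ for the probability in (P2) and $M=M(b)$. We prove
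\begin{equation}\label{eq:two-bounds}
 \Pi\le C\{u\sqrt\ell+(\ell/M)^c\},\qquad \Pi\le C\{u+M^{-1/2}+\ell^{-c}\}.
\end{equation}
Property (P2) follows from the first bound when $\ell\le\min(1/u,\sqrt M)$, and from the second otherwise.

For the first bound, group the vertices into pairs $\{2i-1,2i\}$. Condition on the edge numbers and on which pair receives each edge. The probability that an edge goes to a given vertex is the probability of its pair times the vertex's share of the weight within that pair. The first factor depends only on the conditioned data. After both members become eligible, the divisions within the pairs are therefore independent P\'olya urns.

Call a pair \emph{good} if both edge numbers equal $m_*$ and its final total degree lies in $[1.5b,1.9b]$. This is determined by the conditioned data. The urn of a good pair starts with both weights in $[m_*+\delta,2m_*+\delta]$. As $b\to\infty$, its final proportion converges to a Beta law with full support. With probability at least $c$, both degrees are at most $b$, and the pair contributes zero to $\sum_i\zeta(D_i/b)$. With probability at least $c$, one vertex has between $85$ and $95$ percent of the total, and the pair contributes at least $1/4$. Each good pair thus adds at least $c$ to the conditional variance.

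Put $j=nb^{-\alpha_0}=M/\ell$. The first bound is trivial for bounded $j$, so let $j$ be large. For a label $i\in[j,2j]$, consider the event that $m_i=m_*$ and
\[
 0.75b\le\mathcal B_i(\sigma)\le0.95b\quad\text{whenever}\quad0.99\le\sigma(i/n)^{1/\alpha_0}\le1.01.
\]
These events are independent. Each has probability at least $c$ for large $b$, because $(n/i)^{1/\alpha_0}$ is comparable to $b$, $\mathcal B_i(\sigma)/\sigma\to\xi_i$, and $\xi_i$ has a positive density. By Eq.~\eqref{eq:clock}, all the ratios $\sigma_n/\sigma_i$ lie in the displayed ranges outside an event of probability $Cj^{-1/2}$. There are thus at least $cj$ good pairs with probability $1-Cj^{-1/2}$. The conditional Berry--Esseen inequality gives $\Pi\le C(u\sqrt M+1)/\sqrt j$, which is the first bound.

The second bound is trivial for bounded $\ell$, so let $\ell$ be large. The statistic equals $\int_1^8N(bz)\zeta'(z)\,dz$. Apply Lemma~\ref{lem:clock}(a) with $h=M$ and $K$ a small power of $\ell$. Equations~\eqref{eq:mean} and \eqref{eq:ell} and Markov's inequality show that replacing $N$ by $N^0$ changes the statistic by at most $\sqrt M\ell^{-c}$, outside an event of probability $C\ell^{-c}$. Apart from vertex $1$, the resulting statistic is a sum of independent bounded terms. Their second moments sum to at least $cM-C$, since $\zeta\ge1/4$ on $[5/4,2]$. Their squared means sum to at most $CM\ell^{-c}$ by Eq.~\eqref{eq:ell}. For large $M$ and $\ell$ the variance is at least $cM$, and the Berry--Esseen inequality gives the second bound.

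This completes the proof of Proposition~\ref{prop:inputs}.\qed

\section{Tail expansions for Corollary~\ref{cor:examples}}\label{S:examples}
(a) For $m\le d$, the product in Eq.~\eqref{eq:pa-tail} equals
\[
 \frac{\Gamma(m+\delta+\alpha)}{\Gamma(m+\delta)}\,\frac{\Gamma(d+1+\delta)}{\Gamma(d+1+\delta+\alpha)}.
\]
Using this expression also for $m>d$ changes $\Fb(d)$ by at most $Cd^{-\alpha}\E[m^\alpha;m>d]=o(d^{-\alpha-1})$. The first ratio has mean $\E\xi^\alpha$. The second is $d^{-\alpha}[1-\alpha\{\delta+(\alpha+1)/2\}/d+O(d^{-2})]$. Equation~\eqref{eq:second} follows with $\eta(x)=1/(\lambda x)$.

(b) Put $G_s(d)=\prod_{j=1}^d(j+\delta)/(j+\delta+s)$. This is the tail of the birth process started at one and stopped at an independent exponential time of rate $s$. It has the expansion $C_sd^{-s}\{1+c_s/d+O(d^{-2})\}$ with $C_s>0$. Equation~\eqref{eq:pa-tail} describes the same process stopped at the sum of independent exponential times of rates $\tau$ and $\alpha_0$. For $\tau\ne\alpha_0$, therefore,
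\[
 \Fb(d)=\frac{\alpha_0G_\tau(d)-\tau G_{\alpha_0}(d)}{\alpha_0-\tau}.
\]
This gives Eq.~\eqref{eq:second} with $\eta(x)=x^{-\beta}$, and $\kappa\ne0$ when $\beta<1$. For equal rates, passing to the limit in this formula gives
\[
 \Fb(d)=G_\tau(d)\Bigl\{1+\sum_{j=1}^d\frac\tau{j+\delta+\tau}\Bigr\}
 =Cd^{-\tau}(\log d+C')\{1+O(1/d)\}
\]
for some $C'\in\R$. Hence Eq.~\eqref{eq:second-zero} holds with $\eta(x)=(1+\log x)^{-2}$ and $\kappa=-1$, and $a_n\sim(\log n/\tau)^4$.

(c) Let $V_d$ be an independent Gamma variable of shape $d+1$, so that $\Fb(d)=\Prob(W_1>V_d)$. The event $|V_d/d-1|>1/2$ has exponentially small probability, and
\[
 \E(V_d/d)^{-\alpha}=1+\frac{\alpha(\alpha-1)}{2d}+O(d^{-2}),\qquad \E|V_d/d-1|=O(d^{-1/2}).
\]
For $\beta>0$, insert Eq.~\eqref{eq:second} for the weights, and use the first expansion and $\eta(V_d)/\eta(d)\to1$. For $\beta=0$, the second estimate shows that replacing $f(\log V_d)$ by $f(\log d)$ causes a relative error $O(d^{-1/2})=o(\eta(d))$.\qed

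\begin{thebibliography}{99}
\bibitem{CSN} A. Clauset, C. R. Shalizi, and M. E. J. Newman, Power-law distributions in empirical data, SIAM Rev. \textbf{51}, 661 (2009).
\bibitem{Voitalov} I. Voitalov, P. van der Hoorn, R. van der Hofstad, and D. Krioukov, Scale-free networks well done, Phys. Rev. Res. \textbf{1}, 033034 (2019).
\bibitem{Hill} B. M. Hill, A simple general approach to inference about the tail of a distribution, Ann. Statist. \textbf{3}, 1163 (1975).
\bibitem{BCHZ} A. Bhattacharya, B. Chen, R. van der Hofstad, and B. Zwart, Consistency of the PLFit estimator for power-law data, arXiv:2002.06870.
\bibitem{DJRW} H. Drees, A. Jan\ss en, S. I. Resnick, and T. Wang, On a minimum distance procedure for threshold selection in tail analysis, SIAM J. Math. Data Sci. \textbf{2}, 75 (2020).
\bibitem{WangResnick} T. Wang and S. I. Resnick, Consistency of Hill estimators in a linear preferential attachment model, Extremes \textbf{22}, 1 (2019).
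\bibitem{BS} C. Bhattacharjee and M. Schulte, Large degrees in scale-free inhomogeneous random graphs, arXiv:1910.01627.
\bibitem{CWC} D. Cirkovic, T. Wang, and D. B. H. Cline, On tail inference in scale-free inhomogeneous random graphs, arXiv:2410.22703.
\bibitem{Wang} T. Wang, Automatic threshold selection leaves finite-degree bias in network power-law fits, arXiv:2611.16817.
\bibitem{NR} I. Norros and H. Reittu, On a conditionally Poissonian graph process, Adv. Appl. Probab. \textbf{38}, 59 (2006).
\bibitem{Deijfen} M. Deijfen, H. van den Esker, R. van der Hofstad, and G. Hooghiemstra, A preferential attachment model with random initial degrees, Ark. Mat. \textbf{47}, 41 (2009).
\bibitem{GaoVdV} F. Gao and A. van der Vaart, On the asymptotic normality of estimating the affine preferential attachment network models with random initial degrees, Stochastic Process. Appl. \textbf{127}, 3754 (2017).
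\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular Variation} (Cambridge University Press, 1987).
\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian Measures} (American Mathematical Society, 1998).
\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, and Ya. G. Sinai, \emph{Ergodic Theory} (Springer, 1982).
\bibitem{Moricz} F. M\'oricz, Moment inequalities and the strong laws of large numbers, Z. Wahrsch. Verw. Gebiete \textbf{35}, 299 (1976).
\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. \textbf{20}, 1893 (1992).
\bibitem{AGS} K. B. Athreya, A. P. Ghosh, and S. Sethuraman, Growth of preferential attachment random graphs via continuous-time branching processes, Proc. Indian Acad. Sci. Math. Sci. \textbf{118}, 473 (2008).
\bibitem{BBCS} N. Berger, C. Borgs, J. T. Chayes, and A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs, Ann. Probab. \textbf{42}, 1 (2014).
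\bibitem{Kendall} D. G. Kendall, Branching processes since 1873, J. London Math. Soc. \textbf{41}, 385 (1966).
\end{thebibliography}
\end{document}
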